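\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Densely Settled Arboreal Galois Groups of Postcritically Infinite Quadratic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

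\begin{abstract}
Let $f$ be a quadratic polynomial over a number field. The absolute Galois group acts on the binary tree of iterated preimages of a point. Boston and Jones conjectured that, for $f\in\ZZ[x]$, settled elements are dense in the image of this action. For polynomials with an infinite critical orbit, the known cases come from finite index theorems, which are available only for special families or under the $abc$ conjecture.

We give a method that does not need finite index. It proves the conjecture unconditionally for the iterates of $x^2+c$ for every integer $c\neq 0,-1,-2$, and for a set of density $1/4$ among all monic quadratic polynomials in $\ZZ[x]$. Both results follow from a criterion valid over any number field. The settled elements are built from Frobenius elements, corrected by inertia elements of small support.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $f\in K[x]$ be quadratic, and let $a\in K$ be such that $f^n(x)-a$ is separable for every $n$. The iterated preimages of $a$ form a rooted binary tree $T$, and the Galois action on them gives the \emph{arboreal Galois representation}
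\[
\rho_{f,a}\colon \Gal(\bar K/K)\longrightarrow \Omega:=\Aut(T).
\]
We write $G_{f,a}$ for its image.

A cycle of $g\in\Omega$ on a level of $T$ is \emph{stable} if exactly one cycle lies above it on each higher level. The element $g$ is \emph{settled} if its stable cycles fill a proportion of level $n$ that tends to $1$. A subgroup of $\Omega$ is \emph{densely settled} if its settled elements are dense in it. For a Frobenius element, the stable cycles correspond to the irreducible factors of $f^n(x)-a$ over the residue field that remain irreducible after composition with every iterate of $f$. Jones and Boston \cite{JB} conjectured that such factors account for almost all of the degree. In the same spirit, Boston and Jones \cite[p.~30]{BJ07} conjectured that the arboreal Galois group of a quadratic polynomial in $\ZZ[x]$ is densely settled; see also \cite{BJ09}.

Work on this conjecture has concentrated on postcritically finite (PCF) polynomials. Cortez and Lukina \cite{CL} proved it for a generic base point when the postcritical orbit is strictly preperiodic of length two. Ejder and Ko\c{c}ak \cite{EK} proved it for a generic base point, and hence for infinitely many $a\in K$, when the critical point is periodic. The analogous statement for rational functions is false \cite{Ejder}.

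Up to conjugacy, only three quadratic polynomials over $\QQ$ are PCF. For the others, the cases known to us are those in which $G_{f,a}$ has been shown to have finite index in $\Omega$. This suffices because $\Omega$ is densely settled. Finite index follows from the $abc$ conjecture together with eventual stability \cite{GNT,JKLMTW}. Unconditionally, it is known for special families \cite{Jones08}, for strictly preperiodic base points \cite{HT}, and for the pairs $(x^2+c,0)$ with $c$ in about half of the congruence classes \cite{Stoll92,Stoll26}. It appears to be open for $x^2+3$, and it is not known for a positive proportion of quadratic polynomials.

In this article we prove dense settledness without knowing whether the index is finite.

\begin{theorem}\label{intro:thm1}
Let $F(x)=x^2+bx+e\in\ZZ[x]$. The group $G_{F,0}$ is densely settled in each of the following cases.
\begin{enumerate}
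\item $b=0$ and $e\notin\{0,-1,-2\}$.
\item $b$ is odd, $e$ is even, and all iterates of $F$ are irreducible over $\QQ$.
\end{enumerate}
The pairs $(b,e)$ in case \textup{(2)} have density $1/4$ in $\ZZ^2$.
\end{theorem}

The three values excluded in (1) are the PCF ones. To state the general criterion, conjugate $f$ to the form $x^2+c$ and put $c_m=f^m(0)$. We identify vertices with algebraic numbers. Call a vertex $v$ \emph{exceptional} if there is a finite set $I\subset\{2,3,\ldots\}$ with
\begin{equation}\label{eq:exc}
(-v-c)\prod_{m\in I}(c_m-v)\in K(v)^{\times2}.
\end{equation}
Recall that an \emph{odometer} is an automorphism with a single cycle on each level. We use two conditions.
\begin{itemize}
\item[(O)] Every vertex $v$ of sufficiently high level is fixed by an element of $G_{f,a}$ that acts as an odometer on the subtree rooted at $v$.
\item[(E)] There are arbitrarily long runs of consecutive levels without exceptional vertices.
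\end{itemize}

\begin{theorem}\label{intro:thm2}
Let $K$ be a number field, let $f(x)=x^2+c\in K[x]$ have an infinite critical orbit, and let $a\in K\setminus\{c_1,c_2,\ldots\}$. If \textup{(O)} and \textup{(E)} hold, then $G_{f,a}$ is densely settled.
\end{theorem}

If the number of irreducible factors of $f^n(x)-a$ is bounded, then (O) is necessary for the existence of even one settled element. Both conditions can be verified by local arguments.

\begin{corollary}\label{intro:cor}
Let $K$, $f$ and $a$ be as in Theorem~\ref{intro:thm2}. Suppose that $c(c+2)$ is divisible by a prime $\fp\nmid2$ at which $a$ and $c$ are integral. Then $G_{f,a}$ is densely settled in each of the following cases.
\begin{enumerate}
\item $a=0$.
\item Every $f^n(x)-a$ is irreducible, and there are arbitrarily long runs of consecutive $n$ with the following property: $c_n-a$ has odd valuation at some prime at which $a$ and $c$ are integral and modulo which $-c$ is not periodic.
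\end{enumerate}
\end{corollary}

The primes in (2) need not be primitive divisors. We have not proved that (E) always holds, so the conjecture remains open for some polynomials. We also make no claim that Frobenius elements themselves are settled.

The proof has three parts. First, we use inertia groups to show that $G_{f,a}$ contains many elements supported on any given high subtree (Theorem~\ref{thm:rigid}). Next, we use these elements to alter a Frobenius element so that a fixed proportion of any invariant set becomes stable (Theorem~\ref{thm:frob}). Stability of one cycle is an infinite list of sign conditions, and unknown multiplicative relations among the numbers $c_m-v$ could obstruct it. However, the sign sequences of a Frobenius element lie in spaces of bounded dimension. A dimension count finds cycles whose signs can be cancelled exactly against those of other cycles. Finally, we repeat this alteration infinitely often. The finiteness of abelian extensions of exponent two with restricted ramification lets us keep the stable cycles that have already been built (Proposition~\ref{prop:improve}).

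\section{Notation and background}

\subsection{Automorphisms of the tree}
We write $V_n$ for level $n$ of $T$, $|v|$ for the level of $v$, and $T_v$ for the subtree rooted at $v$. A vertex $w\in T_v$ lies \emph{above} $v$, at \emph{depth} $|w|-|v|$, and $v$ is an \emph{ancestor} of $w$. Let $\mu$ be the uniform probability measure on the set $\partial T$ of infinite paths. We identify a set of vertices with the set of paths through it. Let $\cS(g)\subset\partial T$ be the set of paths that meet a stable cycle of $g$. Thus $g$ is settled if and only if $\mu(\cS(g))=1$.

Automorphisms act on the left, and $[x,y]=xyx^{-1}y^{-1}$. An automorphism is \emph{supported on} a set $U$ of vertices if every vertex that it moves lies strictly above a member of $U$.

Let $\Omega_L$ be the automorphism group of the tree truncated at level $L$. The parities of the permutations induced on levels $1,\ldots,L$ identify both its abelianization and its Frattini quotient with $\FF_2^L$. The first part of the next lemma is the standard double commutator argument from the theory of branch groups \cite{Grig}.

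\begin{lemma}\label{lem:normal}
Let $P\le\Omega$, and let $R$ be a normal subgroup of $P$.
\begin{enumerate}
\item If $R$ moves a vertex $z$, then $[x,y]\in R$ for all $x,y\in P$ supported on $z$.
\item Suppose that $P$ maps onto $\Omega_L$ and that $R$ moves a vertex of level $k\le L-3$. Then $R$ moves every vertex of level at least $k$, and $[R,R]$ moves a vertex of level $k+3$. Every $R$-orbit on a level at most $L$ has measure at least $2^{-k-1}$. Every coset of $R$ in $P$ contains an element with no fixed vertex on level $k+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\in R$ moves $z$, then $sx^{-1}s^{-1}$ commutes with $x$ and $y$, so $[x,y]=[[x,s],y]\in R$. This proves (1).

In (2), normality shows that $R$ moves every $z\in V_k$. By (1), applied in $\Omega_L$, the image of $R$ contains the copy of $[\Omega_{L-k},\Omega_{L-k}]$ supported on each such $z$. This copy contains the diagonal elements $(g,g)$ with $g\in\Omega_{L-k-1}$. These are transitive on each half of $T_z$, and $\Omega_2$ is nonabelian. This gives the claims about orbits and about $[R,R]$.

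For the last claim, it suffices to find a fixed-point-free element of $\Omega_3$ with given parities $(s_1,s_2,s_3)$. Any element will do if $s_1=1$. If $s_1=0$, take $(g_0,g_1)$, where $g_1\in\Omega_2$ is fixed-point-free with first parity $s_2+1$, and $g_0\in\Omega_2$ has first parity $1$ and the required second parity.
\end{proof}

\subsection{Signs and cycles}
Let $U\subset V_n$ be invariant under $g$. For $i>n$, let $\eps_i(g,U)\in\FF_2$ be the parity of $g$ on the level $i$ vertices above $U$, and put
\[
\eps(g,U)=(\eps_i(g,U))_{i>n}.
\]
The map $\eps(\,\cdot\,,U)$ is a continuous homomorphism on the stabilizer of $U$. It is additive in $U$, and $\eps(hgh^{-1},hU)=\eps(g,U)$. The number of vertices involved is even, so $\eps_i(g,U)$ is also the number of cycles above $U$ on level $i$, modulo $2$.

Consequently, a cycle $D$ is stable if and only if $\eps(g,D)=\one:=(1,1,\ldots)$. Otherwise there is a least $i$ with $\eps_i(g,D)=0$. We then say that $D$ \emph{splits at level $i$}, and we call the two cycles above $D$ on level $i$ \emph{newborn}.

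For $v\in D$, the \emph{return map} at $v$ is the restriction of $g^{|D|}$ to $T_v$, where $|D|$ is the length of $D$. Its cycles are the intersections with $T_v$ of the cycles of $g$ above $D$, and corresponding cycles have the same sign sequence. If $y$ is supported on $v$, then the return map of $gy$ at $v$ is $g^{|D|}y$.

\subsection{Arboreal Galois groups}
Let $f$ and $a$ be as in Theorem~\ref{intro:thm2}, and put $G=G_{f,a}$. Let $G(n)$ be the subgroup fixing $V_n$ pointwise. For a vertex $v$, let $G_v$ be its stabilizer, let $H_v$ be the image of $G_v$ in $\Aut(T_v)$, and let $R_v$ be the group of elements of $G$ supported on $v$. We regard $R_v$ as a closed normal subgroup of $H_v$.

Put $\delta_1(v)=v-c$ and $\delta_m(v)=c_m-v$ for $m\ge2$. The discriminant of $f^m(x)-v$ is $\delta_m(v)$ times a square in $K(v)$. Hence, as in \cite{Stoll92,FPC},
\begin{equation}\label{eq:kummer}
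\eps_{|v|+m}(\,\cdot\,,v)\ \text{ is the quadratic character of }\ K(v)\bigl(\sqrt{\delta_m(v)}\bigr)/K(v).
\end{equation}
By Kummer theory, $H_v$ contains an odometer if and only if some homomorphism $K(v)^\times\to\FF_2$ takes the value $1$ at every $\delta_m(v)$.

In Sections~\ref{sec:inertia}--\ref{sec:dense} we assume that (O) holds on all levels at least $n_0$. Then $a$ is not periodic, and $H_v$ is transitive on each level of $T_v$ when $|v|\ge n_0$. It follows that each open subgroup of $G$ has finitely many orbits on $\partial T$, all of them open and closed. We say that a statement holds for \emph{high} vertices if it holds on all sufficiently high levels.

\section{Inertia elements and their supports}\label{sec:inertia}

\subsection{Inertia groups}
The following use of Siegel's theorem goes back to \cite{Jones08}.

\begin{lemma}\label{lem:siegel}
Let $S$ be a finite set of primes of $K$. For all but finitely many pairs $(v,m)$ with $|v|\ge n_0$, the element $\delta_m(v)$ has odd valuation at a prime of $K(v)$ not lying over $S$.
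\end{lemma}
\begin{proof}
Let $v$ have depth $k$ above $v_0\in V_{n_0}$. Since $f^k(x)-v_0$ is irreducible over $K(v_0)$, the norm of $\delta_m(v)$ to $K(v_0)$ is $\pm(c_{m+k}-v_0)$. If the conclusion fails, this norm has even valuation away from $S$, so it lies in one of finitely many square classes $\lambda$. For $m+k\ge3$, we obtain a point with $x=c_{m+k-3}$ on one of finitely many curves $\lambda y^2=f^3(x)-v_0$ of genus $3$. The $c_j$ are distinct and are integral outside a fixed finite set of primes. Siegel's theorem therefore bounds $m+k$.
\end{proof}

Call a prime $\fq$ of $\bar K$ \emph{$L$-good} if $\fq\nmid2$, if $a$ and $c$ are integral at $\fq$, and if neither $f^r(a)$ nor $c_r$ is congruent to $a$ for $1\le r\le L$. This excludes the primes over a finite set of primes of $K$.

Fix an $L$-good prime, and call a vertex \emph{critical} if it is congruent to $c$. The children $\pm\sqrt{v-c}$ of $v$ are congruent exactly when $v$ is critical. This has two consequences.
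\begin{itemize}
\item[(I1)] An inertia element that fixes a noncritical vertex fixes its children.
\item[(I2)] The last common ancestor of two distinct congruent vertices of the same level is critical.
\end{itemize}

\begin{lemma}\label{lem:critical}
Let $\fq$ be $L$-good and let $u$ be a vertex. There is a critical vertex at depth $j-1$ in $T_u$ if and only if $c_j\equiv u$. Distinct such $j$ differ by more than $L$. For the least such $j$, the critical vertex is unique. The ancestors at depth $L$ of all other critical vertices in $T_u$ are congruent to one another.
\end{lemma}
\begin{proof}
The first claim holds because the vertices at depth $j-1$ are the roots of $f^{j-1}(x)-u$. If $c_m\equiv c_j\equiv u$ with $m<j$, then $f^{j-m}$ fixes $u$, and hence $a$, modulo $\fq$. Thus $j-m>L$. Uniqueness follows from (I2). Finally, the ancestor at depth $L$ of a critical vertex at depth $j-1$ is congruent to $c_{j-L}\equiv f^{j-m-L}(u)$. This is the unique periodic point modulo $\fq$ that $f^L$ maps to $u$.
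\end{proof}

\begin{corollary}\label{cor:two}
An inertia element at an $n$-good prime is supported on at most two vertices of level $n$. If $n_0\le|v|\le n$, some such element acts nontrivially on $T_v$.
\end{corollary}
\begin{proof}
There are no critical vertices below level $n$, so the vertices of level $n$ are pairwise incongruent. Now apply (I1) and Lemma~\ref{lem:critical} at the root. The second claim follows from Lemma~\ref{lem:siegel} and \eqref{eq:kummer}.
\end{proof}

Inertia is commonly used to produce a transposition on one level; see for instance \cite{BeJu}. We need to control the same element on all higher levels.

\begin{definition}
Let $z,z'\in T_u$ have depths less than $L$ and equal to $L$, respectively. An element $\tau\in H_u$ is an \emph{$L$-swap at $z$ with defect $z'$} if it exchanges the children of $z$, it is supported on $\{z,z'\}$, and $\tau^2$ is supported on $\{z',\tau z'\}$. The defect is allowed to lie above $z$.
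\end{definition}

\begin{proposition}\label{prop:swap}
Fix $L$. For high $u$, the group $H_u$ maps onto $\Omega_L$ and contains an $L$-swap at every vertex of depth less than $L$.
\end{proposition}
\begin{proof}
Let $1\le m\le L$. By Lemma~\ref{lem:siegel}, $\delta_m(u)$ has odd valuation in $K(u)$ under some $L$-good prime. By \eqref{eq:kummer}, there is an inertia element $\tau\in G_u$ with $\eps_{|u|+m}(\tau,u)=1$. By Lemma~\ref{lem:critical}, the lowest critical vertex $z$ of $T_u$ has depth $m-1$, and all others have depth greater than $L$. By (I1), $\tau$ fixes every vertex at depth $m$ other than the children of $z$. It must therefore exchange these two.

Let $z'$ be the ancestor at depth $L$ of another critical vertex, or any vertex at depth $L$ if there is none. By (I2), the only vertices at this depth congruent to $z'$ are $z'$ and $\tau z'$. They coincide unless $z'$ lies above $z$. Lemma~\ref{lem:critical} and (I1) now show that $\tau$ is an $L$-swap at $z$ with defect $z'$.

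As $m$ varies, the parity vectors of these elements form a triangular basis of $\FF_2^L$. Hence $H_u$ maps onto $\Omega_L$. Conjugation gives swaps at the remaining vertices.
\end{proof}

\subsection{Elements supported on one vertex}

\begin{theorem}\label{thm:rigid}
For high $v$, the group $R_v$ moves every vertex at depth $8$ in $T_v$.
\end{theorem}
\begin{proof}
Enlarge $n_0$ so that Proposition~\ref{prop:swap} holds with $L=11$ on all levels at least $n_0$.

\emph{Step 1.} Let $|v|\ge n_0$, and let $z$ have depth at most $9$ in $T_v$. Take $11$-swaps $\tau,\tau'\in H_v$ at $z$ and at a child of $z$. If their defects coincide and lie outside $T_z$, conjugate $\tau'$ by an element that acts on depth $11$ by transposing the defect with its sibling. Then $[\tau,\tau']$ is supported on $z$ and moves the grandchildren of $z$.

The elements of $H_v$ supported on $z$ form a normal subgroup of $H_z$. By both parts of Lemma~\ref{lem:normal}, every normal subgroup of $H_v$ that moves $z$ therefore contains an element that is supported on $z$ and moves a vertex at depth $5$ in $T_z$.

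\emph{Step 2.} Fix $u\in V_{n_0}$. For $v\in T_u$, let $Q_v$ be the group of elements of $H_u$ supported on $v$. It is normal in $H_v$. If $Q_v$ moves the vertices at depth $5$ in $T_v$, then Step 1 gives the same property for $Q_z$ whenever $z$ has depth between $5$ and $9$ in $T_v$. Starting from $Q_u=H_u$, we obtain the property for all $z$ of depth at least $5$ in $T_u$.

Suppose that $R_u\ne1$. By transitivity, $R_u$ moves all high vertices $z\in T_u$. Lemma~\ref{lem:normal} gives $R_z\supset[Q_z,Q_z]$, and shows that $R_z$ moves every vertex at depth $8$. It remains to prove that
\[
B=\{u\in V_{n_0}:R_u=1\}
\]
is empty.

\emph{Step 3.} Suppose that $B\neq\emptyset$. Choose $n_1>n_0$ so that the paths through any vertex of level $n_1$ lie in one $G(n_0)$-orbit, and so that for each $u\in V_{n_0}\setminus B$ the group $R_u$ moves every vertex of level $n_1$ in $T_u$. By Corollary~\ref{cor:two}, some inertia element $\tau$ at an $n_1$-good prime $\fq$ acts nontrivially above $B$.

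If $0$ were periodic modulo $\fq$, all critical vertices would lie above the lowest one. Then $\tau$ would belong to some $R_u$ with $u\in B$, which is impossible. Thus neither $0$ nor $c$ is periodic, and no critical vertex lies above another. By (I2), there is at most one critical vertex on each level. Also by (I2), the number of ancestors of critical vertices on any level is at most the size of the critical orbit modulo $\fq$.

Let $z$ be the lowest critical vertex above $B$ whose children are exchanged by $\tau$, and let $u\in B$ be its ancestor. Let $X_n$ be the set of $w\in V_n$ that lie above $B$ but not above $z$, and for which $\tau$ does not fix $T_w$ pointwise. Levels of critical vertices differ by more than $n_1$. Hence, for large $n$,
\[
\mu(X_n)\le\sum_{l\ge1}2^{-|z|-l(n_1+1)}+O(2^{-n})<2^{-|z|-n_1}.
\]
Fix such an $n>|z|$. Corollary~\ref{cor:two} gives $\tau'\in G$ supported on $\{w,w'\}\subset V_n$, with $w$ above $z$ and $\tau'$ nontrivial on $T_w$. Since $R_u=1$, the vertex $w'$ lies above some $u'\in V_{n_0}$ other than $u$.

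We claim that, after conjugating $\tau'$ in $G(n_0)$, we may assume that $w$ still lies above $z$ and that $\tau$ fixes $T_{w'}$ pointwise. If $u'\notin B$, use an element of $R_{u'}$, since $\tau$ is supported on at most one vertex of level $n_1$ in $T_{u'}$. If $u'\in B$, use a Haar random $x\in G(n_0)$. The probability that $xw$ lies above $z$ is at least $2^{-|z|}$, while the probability that $xw'\in X_n$ is at most $2^{n_1}\mu(X_n)<2^{-|z|}$. This proves the claim.

Now $[\tau,\tau']$ is supported on $\{w,\tau w\}$, and it is nontrivial because $\tau w\ne w$. This contradicts $R_u=1$.
\end{proof}

\section{Prescribing signs}\label{sec:cubes}

In this section we determine changes of sign that can be made using elements of $R_u$.

\begin{definition}
Let $C\subset T_u\cap V_N$ be nonempty. For $i\ge|u|$, let $C^{(i)}$ be the set of level $i$ vertices that lie above or below a member of $C$. A level $i>|u|$ is \emph{full} if both children of each vertex of $C^{(i-1)}$ belong to $C^{(i)}$. It is \emph{thin} if exactly one child of each does. We call $C$ a \emph{cube} if every level $i>|u|$ is full or thin.
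\end{definition}

A cycle is a cube whose thin levels are the levels at which the cycles below it split. Cubes on the same level with the same thin levels are conjugate under $\Aut(T_u)$. If $g$ preserves $C$ and $i$ is full, let $\eps_i(g,C)$ be the parity of $g$ on $C^{(i)}$. This extends the earlier notation, and $\eps(g,C)$ still denotes the sequence indexed by $i>N$.

Throughout this section we fix $L$, take $u$ high in terms of $L$, and assume the following.
\begin{itemize}
\item[$(*)$] $C\subset T_u\cap V_N$ is a cube and $|u|<n<N\le|u|+L$. The level $N$ is thin, and so are at least $11$ of the levels $|u|+1,\ldots,n$.
\end{itemize}
Put
\[
\Gamma=\{y\in R_u\cap G(n):yC=C\},\qquad \Lambda=\{\eps(y,C):y\in\Gamma\}.
\]
Thus $\Lambda$ is a closed subgroup of $\prod_{i>N}\FF_2$.

\begin{lemma}\label{lem:transfer}
Suppose that $y\in H_u$ preserves $C$ and is supported on at most three vertices of level at least $n$. Then some element of $\Gamma$ agrees with $y$ on every $C^{(i)}$.
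\end{lemma}
\begin{proof}
Replace the three vertices by their ancestors on level $n$. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:normal}, their $R_u$-orbits have measure at least $2^{-9}\mu(u)$. On the other hand, $\mu(C^{(n)})\le2^{-11}\mu(u)$. A random $s\in R_u$ therefore takes all three outside $C^{(n)}$ with probability at least $1/4$. For such an $s$, the element $[y,s]=y\cdot sy^{-1}s^{-1}\in R_u$ has the required property.
\end{proof}

From now on, a \emph{swap} is an $(N-|u|)$-swap. On level $N$, a swap at $z$ induces an involution supported on $z$ that exchanges the two halves of $T_z$. All such involutions are conjugate, so each is induced by a swap.

Suppose that the defect $z'$ lies outside $T_z$, and let $\beta$ be the first vertex on the path to $z'$ that is not an ancestor of $z$. Then $|\beta|\le|z|$. Since $H_u$ induces all automorphisms up to level $N$, conjugation moves $z'$ to any vertex of $T_\beta\cap V_N$ without changing the involution.

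\begin{lemma}\label{lem:finite}
Let $i$ be a full level with $n<i<N$. There is $y\in\Gamma$ with $\eps_i(y,C)=1$ and $\eps_k(y,C)=0$ for every other full level $k$, including all $k>N$.
\end{lemma}
\begin{proof}
Take $z\in C^{(i-1)}$ and a swap $\tau$ at $z$ that preserves $C$. We can replace its defect $z'$ by the sibling of $z'$. This was shown above if $z'\notin T_z$. If $z'\in T_z$, conjugate by an element that acts on level $N$ by transposing each of $z'$ and $\tau z'$ with its sibling. Since $N$ is thin, we may thus assume that $z'\notin C$. Then also $\tau z'\notin C$.

Now $\tau$ is trivial on $C^{(k)}$ for $k<i$. For $k\ge i$, it acts on $C^{(k)}$ as a product of $\frac12\#(C^{(k)}\cap T_z)$ disjoint transpositions. This number is $1$ for $k=i$ and is even for every later full level. Apply Lemma~\ref{lem:transfer}.
\end{proof}

The next proposition copies a sign sequence from another part of the tree to $C$. It is the only source of condition (E).

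\begin{proposition}\label{prop:import}
Let $j$ be a thin level of $C$ with $n<j\le N$, and let $w$ be $G$-conjugate to a vertex of $C^{(j-1)}$. Let $A\subset T_w\cap V_N$ be a cube in $T_w$ whose thin levels are the thin levels of $C$ greater than $j$. If $j=N$, assume that $w$ is not exceptional. Then $\eps(x,A)\in\Lambda$ for every $x\in G_w$ that preserves $A$.
\end{proposition}
\begin{proof}
After conjugation we may assume that $w\in C^{(j-1)}$, and we work in $H_u$. Put $A_0=C\cap T_w$, and let $\tau$ be a swap at $w$ with defect $z'$. Conjugating $x$ and $A$ once more, we may assume that $A=A_0\sqcup\tau A_0$. Define
\[
y=\begin{cases}
x\tau^{-1}x^{-1}\tau&\text{if $x$ fixes the children of $w$},\\
x\tau x^{-1}\tau&\text{otherwise}.
\end{cases}
\]
Then $y$ preserves $A_0$, and we claim that $\eps(y,A_0)=\eps(x,A)$. On a level $i>N$, number the vertices in the two blocks above $A_0$ and $\tau A_0$. Every bijection between blocks then has a parity. The blocks have even size, so the parities of the two bijections induced by $x$ add up to $\eps_i(x,A)$. In the restriction of $y$ to the first block, the factors $x$ and $x^{-1}$ contribute these two parities, and the two factors $\tau^{\pm1}$ contribute equal parities. This proves the claim.

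If $z'\in T_w$, then $y$ is supported on $w$, and Lemma~\ref{lem:transfer} finishes the proof. Otherwise, define $\beta$ as above and put $\eta=\eps(\tau,z')$. The element $x$ fixes $\beta$, and $y$ is supported on $\{w,z',xz'\}$ and preserves $C$. Writing $\chi_C$ for the indicator function of $C$, we obtain from Lemma~\ref{lem:transfer} that
\begin{equation}\label{eq:defect}
\eps(x,A)+\kappa(x)\,\eta\in\Lambda,\qquad\text{where }\ \kappa(x)=\chi_C(z')+\chi_C(xz')\in\FF_2.
\end{equation}

Suppose that $j<N$. The levels $j$ and $N$ are both thin, so $C$ contains at most a quarter of $T_\beta\cap V_N$. We may therefore place $z'$ outside $C\cup x^{-1}C$, and then $\kappa(x)=0$.

Suppose that $j=N$. Then $A$ consists of the two children of $w$, so \eqref{eq:defect} holds for every $x\in G_w$ with the same $\tau$. We are done if $\eta\in\Lambda$ or $C\cap T_\beta=\emptyset$. Assume that neither holds. Since $\Lambda$ is closed, there is a finite set $J$ of levels greater than $N$ such that the sum of the coordinates in $J$ vanishes on $\Lambda$ but not on $\eta$. Hence
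\begin{equation}\label{eq:kappa}
\kappa(x)=\sum_{i\in J}\eps_i(x,w)\qquad(x\in G_w),
\end{equation}
and in particular $\kappa$ is a homomorphism.

The group $G_w$ induces all automorphisms of $T_\beta$ up to level $N$. If $|\beta|<N-1$, each transposition of siblings in $T_\beta\cap V_N$ is conjugate to one that fixes $z'$. Then $\kappa$ vanishes on the elements inducing these transpositions, so $C\cap T_\beta$ is invariant under all of them. This is impossible because $N$ is thin. Thus $\beta$ is the sibling $-w$ of $w$, exactly one of its children lies in $C$, and $\kappa=\eps_N(\,\cdot\,,-w)$. By \eqref{eq:kummer}, equation \eqref{eq:kappa} now says that $w$ is exceptional, contrary to assumption.
\end{proof}

\begin{corollary}\label{cor:stable}
Assume that the vertices of $C^{(N-1)}$ are not exceptional. Suppose that $g\in H_u$ preserves $C$, permutes $C^{(n)}$ transitively, and satisfies $\eps(g,C)\in\Lambda$. Then $C$ is a stable cycle of $gy$ for some $y\in R_u$.
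\end{corollary}
\begin{proof}
Proposition~\ref{prop:import}, with $j=N$ and $x$ an odometer on $T_w$, gives $\one\in\Lambda$. Using Lemma~\ref{lem:finite} as well, we find $y\in\Gamma$ with $\eps_i(gy,C)=1$ for every full level $i>n$. By induction on $i\ge n$, the element $gy$ is transitive on $C^{(i)}$.
\end{proof}

\section{Producing stable cycles from Frobenius elements}

\subsection{Elements of finite type}

\begin{definition}
An element $\phi\in G$ has \emph{finite type} if there are $t,r\ge1$ such that $\eps_{i+r}(\phi,D)=\eps_i(\phi,D)$ whenever $D$ is a cycle on a level $n$ and $i>n+t$.
\end{definition}

Put $d=t+r$. The sign sequences of the cycles on any one level then span a space of dimension at most $d$. A cycle that is not stable splits within $d$ levels. For Frobenius elements, these sign sequences are essentially the \emph{types} of Jones and Boston \cite{JB}. Their periodicity is also used by Ferraguti \cite{Fer}.

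\begin{lemma}\label{lem:finitetype}
The elements of finite type are dense in $G$.
\end{lemma}
\begin{proof}
Let $g\in G$ and let $n$ be large. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:normal}, we can multiply $g$ by elements of the groups $R_v$ with $v\in V_n$ so that it has no fixed vertex on level $n'=n+11$. This does not change the coset $gG(n)$. By the Chebotarev density theorem, there is a Frobenius element $\phi\in gG(n')$ at an $n'$-good prime. Let $k$ be the corresponding residue field of $K$.

The polynomial $f^{n'}(x)-a$ is separable over $k$ and has no root in $k$. Hence no $c_j$ is congruent to $a$. It follows that every $\delta_m(v)$ is a unit and that the vertices on each level are pairwise incongruent. If $v$ lies in a cycle $D$, then $\phi^{|D|}$ induces the Frobenius automorphism over $k(\bar v)$. By \eqref{eq:kummer}, $\eps_{|v|+m}(\phi,D)=1$ exactly when $\delta_m(v)$ is a nonsquare in $k(\bar v)$. The sequence $(c_m)$ is eventually periodic in $k$, so $\phi$ has finite type.
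\end{proof}

\subsection{Usable cycles}
Call a cycle $E$ of $\phi$ \emph{usable} if there are $u\in E$ and $y\in R_u$ such that $\phi y$ has a stable cycle above $E$ of measure at least $2^{-13}\mu(E)$. Stable cycles are usable. The constant $2^{-13}$ does not depend on $\phi$, and this will be essential in Section~\ref{sec:dense}.

\begin{proposition}\label{prop:usable}
Let $\phi$ have finite type. There is an $L$ with the following property. If $m$ is large and the levels $m,\ldots,m+L$ have no exceptional vertices, then above each cycle $D_0$ on level $m$ there is a usable cycle of level at most $m+L$.
\end{proposition}
\begin{proof}
Choose $k$ with $2^k>\ell:=(k+1)d$, and put $L=11d+(d+2)\ell$. We may assume that no cycle above $D_0$ of level at most $m+L$ is stable. Each of these cycles then splits within $d$ levels. Choose a cycle $D_1$ above $D_0$ on level $m_1=m+11d$. At least $11$ splittings separate it from $D_0$. In Step 1, all cycles lie above $D_1$ and have level at most $m+L$.

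\emph{Step 1: a dimension count.} Let $W_N$ be the span of the sequences $\eps(\phi,D)$ for the cycles $D$ on level $N$. Let $W_N^{\mathrm{old}}\subset W_N$ be the image of $W_{N-1}$ under deletion of the first coordinate. We claim that one of the following occurs for some $N$ with $m_1<N\le m+L$.
\begin{enumerate}
\item[(a)] Some newborn cycle $C_1$ on level $N$ has $\eps(\phi,C_1)\in W_N^{\mathrm{old}}$.
\item[(b)] Two distinct newborn cycles $D,D'$ both split at level $N$, and cycles $C_1,C_2$ above them on level $N$ satisfy
\[
\eps(\phi,C_1)+\eps(\phi,C_2)\in W_N^{\mathrm{old}}.
\]
Moreover, either $D$ and $D'$ arise from the same splitting, or they have different levels.
\end{enumerate}

Suppose that (a) never occurs. Let $\Sigma$ be the set of levels in $(m_1,m+L]$ at which some cycle splits, and put $\nu_N=\dim(W_N/W_N^{\mathrm{old}})$. Then $\nu_N\ge1$ for $N\in\Sigma$. Deleting the first coordinate lowers the dimension of $W_{N-1}$ by at most one, and does so only if $(1,0,0,\ldots)\in W_{N-1}$. In that case, above some invariant set the number of cycles is odd on level $N$ and even on level $N+1$. Some cycle then splits at level $N+1$. Since $\dim W_N\le d$, summing the changes in dimension gives
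\[
\sum_{m_1<N\le m+L}\nu_N\le d+\#\Sigma+1.
\]
Thus $\nu_N\ge2$ for at most $d+1$ levels. There is therefore a block of $\ell$ consecutive levels on which $\nu_N\le1$.

Take a cycle $D_2$ on the level just below this block. After $k$ successive splittings it gives rise to $2^k$ newborn cycles, and each of these splits within the block. Since $2^k>\ell$, two of them split at the same level. Let $N$ be the least level at which two distinct newborn cycles $D,D'$ strictly above $D_2$ split.

Suppose that $D$ and $D'$ have the same level $j$. If the cycles below them on level $j-1$ were distinct, these would come from two distinct newborn cycles strictly above $D_2$ that split at level $j<N$. Hence $D$ and $D'$ arise from the same splitting. Finally, $\nu_N=1$, and the newborn cycles $C_1,C_2$ both have nonzero image in $W_N/W_N^{\mathrm{old}}$. This proves (b).

\emph{Step 2: the cube.} In case (a), put $j=N$ and $\tilde C=C_1$. In case (b), label the cycles so that the level $j$ of $D$ is at least that of $D'$. Put $\tilde C=C_1\cup C_2$ if the two levels are equal, and $\tilde C=C_1$ otherwise.

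In every case the ancestors of $\tilde C$ on level $n=j-1\ge m_1$ form one cycle. Let $E$ be a cycle below it, of level at least $m$, that is separated from it by exactly $11$ splittings. Choose $u\in E$, let $g$ be the return map at $u$, and put $C=\tilde C\cap T_u$. Then $C$ is a $g$-invariant cube satisfying $(*)$, it has at most $13$ thin levels, and $g$ is transitive on $C^{(n)}$. By Corollary~\ref{cor:stable}, $E$ is usable provided that $\eps(g,C)=\eps(\phi,\tilde C)$ lies in $\Lambda$.

\emph{Step 3: the signs.} All vertices above $D_0$ on a given level are $G$-conjugate. Apply Proposition~\ref{prop:import}, with thin level $N$, to the return maps of $\phi$ on level $N-1$. This gives $W_N^{\mathrm{old}}\subset\Lambda$. We are done in case (a), and in case (b) when the levels are equal.

In the remaining case, $j<N$ and $D'$ has level at most $j-1$. Choose $w$ above $D'$ on level $j-1$. The only thin level of the cube $C_2\cap T_w$ is $N$, which is also the only thin level of $C$ greater than $j$. Proposition~\ref{prop:import}, with thin level $j$ and the return map at $w$, gives $\eps(\phi,C_2)\in\Lambda$. By (b), $\eps(\phi,C_1)\in\Lambda$ as well.
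\end{proof}

\begin{theorem}\label{thm:frob}
Assume \textup{(E)}. Let $\phi$ have finite type, let $Y$ be a $\phi$-invariant subset of some level, and let $n\ge0$. There is $h\in\phi G(n)$ with $\mu(\cS(h)\cap Y)\ge2^{-14}\mu(Y)$.
\end{theorem}
\begin{proof}
Let $L$ be as in Proposition~\ref{prop:usable}. By (E), that proposition applies to a sequence of levels $m_1,m_2,\ldots$ with $m_{l+1}>m_l+L$, all greater than $n$ and than the level of $Y$. At stage $l$, consider the cycles on level $m_l$ that lie above $Y$ but above no cycle chosen earlier. Above each of them, choose a usable cycle of level at most $m_l+L$.

Each stage covers a proportion at least $2^{-L}$ of what remains. After finitely many stages we have usable cycles $E$, none above another, of total measure at least $\mu(Y)/2$. Let $y_E$ be the corresponding elements. They lie in $G(n)$, and $h=\phi\prod_E y_E$ agrees with $\phi y_E$ above each $E$.
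\end{proof}

\section{$G$ is densely settled}\label{sec:dense}

In this section we assume (O) and (E). Write $\rho(g)=1-\mu(\cS(g))$.

\begin{proposition}\label{prop:improve}
Let $g\in G$, and let $U$ be the union of the stable cycles of $g$ on level $n$. There is $g'\in gG(n)$ for which all cycles in $U$ are stable and
\[
\mu(\cS(g'))\ge\mu(U)+2^{-17}\rho(g).
\]
\end{proposition}
\begin{proof}
We may assume that $\rho(g)>0$. The largest measure of a nonstable cycle of $g$ on level $n'$ tends to $0$ as $n'\to\infty$. Otherwise K\"onig's lemma would give an infinite chain of nonstable cycles, one on each level, with measure bounded below. Such a chain has only finitely many splittings, so its members are eventually stable, a contradiction.

Take $n'\ge n$ large, and select each nonstable cycle on level $n'$ independently with probability $1/4$. The group $G(n)$ has finitely many orbits $O$ on $\partial T$. By Chebyshev's inequality, the union $Y$ of the selected cycles can be chosen so that
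\begin{equation}\label{eq:Y}
\mu(Y)\ge\rho(g)/8,\qquad \mu(Y\cap O)<\mu(O)/2\quad\text{for every }O.
\end{equation}
We also take $n'$ large enough that the paths through each vertex of level $n'$ lie in a single $O$.

Let $M$ be the closed subgroup of $G(n)$ that fixes all vertices above $Y$. Consider the continuous homomorphism
\[
\sigma\colon G(n)\longrightarrow\prod_{D}\prod_{i>n}\FF_2,\qquad x\longmapsto(\eps(x,D))_D,
\]
where $D$ runs over the cycles in $U$. By Corollary~\ref{cor:two}, an inertia element $\tau$ at an $n'$-good prime is supported on at most two vertices of level $n'$. By \eqref{eq:Y}, a random element of $G(n)$ takes both outside $Y$ with positive probability. Thus $\tau$ is $G(n)$-conjugate to an element of $M$, and $\sigma(\tau)\in\sigma(M)$.

It follows that $\sigma^{-1}(\sigma(M))$ cuts out an abelian extension of $K(V_n)$ of exponent at most two that is unramified outside a finite set of primes. Such an extension is finite. Hence $\sigma(G(n''))\subset\sigma(M)$ for some $n''\ge n'$.

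By Lemma~\ref{lem:finitetype}, there is $\phi\in gG(n'')$ of finite type, and it preserves $Y$. Theorem~\ref{thm:frob} gives $h\in gG(n'')$ with $\mu(\cS(h)\cap Y)\ge2^{-17}\rho(g)$. Choose $x\in M$ with $\sigma(x)=\sigma(h^{-1}g)$, and put $g'=hx$. For each cycle $D\subset U$, we have $\eps(g',D)=\eps(g,D)=\one$. Also, $g'$ agrees with $h$ above $Y$. No path meets both $U$ and $Y$, so the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm2}]
Let $g_1\in G$, and fix a level $k_0$. Given $g_l$, choose $k_l>k_{l-1}$ so that the union $U_l$ of its stable cycles on level $k_l$ satisfies
\[
\mu(U_l)\ge\mu(\cS(g_l))-2^{-18}\rho(g_l).
\]
This is possible unless $\rho(g_l)=0$, in which case $g_l$ is settled and we stop. Proposition~\ref{prop:improve} gives $g_{l+1}\in g_lG(k_l)$ for which the cycles in $U_l$ are stable and $\rho(g_{l+1})\le(1-2^{-18})\rho(g_l)$.

If the process does not stop, then the $g_l$ converge to some $g\in g_1G(k_0)$, and $\mu(U_l)\to1$. The cycles in $U_l$ are stable for all later terms of the sequence. Stability of a given cycle is a closed condition, so they are stable for $g$. Thus $g$ is settled. In either case, the coset $g_1G(k_0)$ contains a settled element.
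\end{proof}

\section{Verifying the hypotheses}

We no longer assume (O) or (E). The second case in the following proof is an Eisenstein-type argument, as in \cite{HJM}.

\begin{proposition}\label{prop:O}
Let $f$ and $a$ be as in Theorem~\ref{intro:thm2}, with $a$ not periodic. Suppose that $a$ and $c$ are integral at a prime $\fp\nmid2$ and that $c\equiv0$ or $c\equiv-2$ modulo $\fp$. Then \textup{(O)} holds.
\end{proposition}
\begin{proof}
The set of vertices $v$ for which $H_v$ contains an odometer is $G$-invariant and is closed under passing to children. By compactness, it suffices to show that every path meets this set. The vertices of a path are distinct and have bounded height, so Northcott's theorem shows that every path has an infinite $G$-orbit. It is therefore enough to show that at most one path avoids the set.

Extend $\fp$ to $\bar K$, let $(v_n)$ be a path, and put $E_n=K_\fp(v_n)$. We look for an $n$ and a character of $E_n^\times$ of order two that is nontrivial at every $\delta_m(v_n)$.

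\emph{Case 1: $c\equiv-2$, or $c\equiv0\not\equiv a$.} Write $\bar v_n=\xi_n+\xi_n^{-1}$ or $\bar v_n=\xi_n$, respectively, where $\xi_{n+1}^2=\xi_n$ and $\xi_0$ is independent of the path. At most one such sequence consists of elements of odd order. A path with this sequence has no critical vertices, so it is unique by (I2).

For every other path, the $2$-part of the order of $\xi_n$ tends to infinity. The path has at most one critical vertex, so the residue field of $E_n$ is $k(\bar v_n)$ for a fixed finite field $k$ and all large $n$. For large $n$, the field $k(\xi_n)$ contains $\sqrt{-1}$, and $\xi_n$ is a nonsquare in it. The unique involution of $k(\xi_n)/k$ then sends $\xi_n$ to $-\xi_n$, so $k(\bar v_n)=k(\xi_n)$. The elements $\delta_m(v_n)$ reduce to $\pm(\xi_n\pm1)^2/\xi_n$ or to $\pm\xi_n$, respectively. These are all nonsquares, and the quadratic residue character has the required property.

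\emph{Case 2: $c\equiv a\equiv0$.} We have
\[
v_n-v_{n+1}=(v_{n+1}-v_{n+2})(v_{n+1}+v_{n+2}).
\]
If $\ord(v_n)\ge\ord(c)$ for all $n$, this forces $v_0=v_1$, although $a$ is not periodic. Hence $0<\ord(v_n)<\ord(c)$ for some $n$, and from then on $\ord(v_{n+1})=\ord(v_n)/2$. As long as the normalized valuation of $v_n$ in $E_n$ is even, the extension $E_{n+1}/E_n$ is unramified and the normalized valuation is halved. It is therefore eventually odd. Since $\ord(c_m)\ge\ord(c)$, every $\delta_m(v_n)$ then has odd valuation, and we use the valuation modulo $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
In both cases $a$ is not periodic, so (O) holds by Proposition~\ref{prop:O}.

Suppose that $-v-c$ has odd valuation at a prime of $K(v)$ at which $a$ and $c$ are integral and $-c$ is not periodic. For $m\ge2$, we have $c_m-v\equiv f^{m-1}(-c)+c\not\equiv0$. Thus \eqref{eq:exc} fails, and $v$ is not exceptional.

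If $a=0$ and $v$ is high, Lemma~\ref{lem:siegel} gives a prime at which $2c$ is a unit and $\delta_1(-v)=-v-c$ has odd valuation. Modulo this prime, $c_{|v|+1}\equiv0$, so $0$ and $c$ are periodic. The point $-c$ is different from $c$ and has the same image, so it is not periodic. Hence (E) holds.

In case (2), let $v\in V_{n-1}$ with $n\ge2$. The norm of $-v-c$ to $K$ is $c_n-a$. A prime at which $c_n-a$ has odd valuation therefore lies under a prime at which $-v-c$ has odd valuation. Hence (E) holds again, and Theorem~\ref{intro:thm2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:thm1}]
Translation by $b/2$ conjugates $(F,0)$ to $(x^2+c,a)$, where
\[
a=b/2,\qquad 4c=4e+2b-b^2.
\]

In case (1), the critical orbit is infinite and $a=0$. Corollary~\ref{intro:cor} applies unless $c(c+2)$ has no odd prime factor, that is, unless $c=2$ or $c=-4$. For these two values, each vertex $v$ of level one is a uniformizer of $\QQ_2(v)$ with $\ord(v)<\ord(c)$. All $\delta_m(v)$ thus have odd valuation, which gives (O). The proof of (E) for $a=0$ is unchanged.

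In case (2), $4c$ is odd, so the critical orbit is $2$-adically unbounded. At least one of $4c$ and $4c+8$ has an odd prime factor, and Proposition~\ref{prop:O} gives (O). We show that no vertex of positive level is exceptional.

Since $F\equiv x^2+x\pmod2$, Hensel's lemma shows that each element of $2\ZZ_2$ has an $F$-preimage in $2\ZZ_2$. After fixing an embedding of $\bar\QQ$ in $\bar\QQ_2$, each level thus contains a vertex $v\in\frac12\ZZ_2^\times$. By irreducibility, it suffices to treat this vertex. Suppose that it satisfies \eqref{eq:exc}. Multiplying that relation by its conjugate under $v\mapsto-v$, we find that
\[
(c^2-v^2)\prod_{m\in I}(c_m^2-v^2)
\]
is a square in $\QQ_2$. For $m\ge2$ we have $v/c_m\in8\ZZ_2$, so $c_m^2-v^2$ is a square. However,
\[
16(c^2-v^2)=(4c)^2-4(2v)^2\equiv5\pmod 8,
\]
which is not a square. This contradiction proves (E), and Theorem~\ref{intro:thm2} applies.

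It remains to compute the density. Suppose that, for some prime $q\equiv1\pmod4$, we have $c\equiv0$ and $a$ is a quadratic nonresidue modulo $q$. Then every $\delta_m(a)\equiv\pm a$ is a nonresidue. Hence $G$ contains an odometer, and all iterates of $F$ are irreducible. This condition holds for a proportion $(q-1)/(2q^2)$ of the pairs $(b,e)$ modulo $q$. The sum of these proportions diverges. By the Chinese remainder theorem, the pairs with a reducible iterate have density zero. The pairs in case (2) therefore have density $1/4$.
\end{proof}

Quadratic reciprocity gives further cases of Corollary~\ref{intro:cor}.

\begin{example}
Let $b$ be odd and $e$ arbitrary, and suppose that all iterates of $F$ are irreducible. If the Jacobi symbol $\bigl(\frac{-2b}{|4c|}\bigr)$ equals $-1$, then $G_{F,0}$ is densely settled. Indeed, for large $n$ the Hilbert symbol $(-2c,c_n-a)$ is trivial at $2$, where $c_n-a$ is a square. It is also trivial at $\infty$, because either $c<0$, or $c\ge5/4$ and $c_n\to+\infty$. Its product over the primes dividing $4c$ is the given Jacobi symbol. By the product formula, there is a prime $q\nmid8c$ at which $c_n-a$ has odd valuation and $-2c$ is a nonresidue. Then $-c$ has no preimage in $\FF_q$, so it is not periodic, and Corollary~\ref{intro:cor}(2) applies.
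\end{example}

\end{document}
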